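\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\sbs}{\mathrm{SB}}
\newcommand{\us}{\mathrm{US}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\ppp}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Universal spaces without new subspaces]{On unconditionally saturated universal spaces without new subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodos and Lopez-Abad proved that every analytic class $\aaa$ of unconditionally saturated separable Banach spaces has an unconditionally saturated universal space $Y$ with a Schauder basis. We determine when $Y$ can be saturated with subspaces of the members of $\aaa$ themselves. This is possible if and only if some member of $\aaa$ contains $\ell_1$, or $\aaa$ has a universal space with a basis which does not contain $\ell_1$. If the members of $\aaa$ are reflexive, or have separable duals, then such a $Y$ exists with the same property, with a monotone basis and with isometric embeddings. In particular, the reflexive unconditionally saturated spaces form a strongly bounded class, and so do the reflexive $\ell_p$-saturated spaces for each $1<p<\infty$.
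\end{abstract}

\maketitle

\section{Introduction}

\noindent \textbf{(A)} An infinite-dimensional Banach space is \textit{unconditionally saturated} when an unconditional basic sequence can be found in each of its infinite-dimensional subspaces. Let $\sbs$ be the standard Borel space of closed subspaces of $C[0,1]$ (see \cite{Bos}), and let $\us$ be the set of its unconditionally saturated members. Following S. A. Argyros and P. Dodos \cite{AD}, a class $\mathcal{C}\subseteq\sbs$ is \textit{strongly bounded} if the members of any analytic subset of $\mathcal{C}$ all embed into a single member of $\mathcal{C}$.

P. Dodos and J. Lopez-Abad \cite[Theorem 2]{DL} proved that $\us$ is strongly bounded, and that the universal space can be taken with a Schauder basis. Their proof passes through the $\mathcal{L}_\infty$-spaces of J. Bourgain and G. Pisier \cite{BP}, as parameterized in \cite{D}. It therefore creates subspaces unrelated to the given class. For instance, if the class has a reflexive member, then the resulting space contains $\ell_1$.

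A second line of results starts with M. Zippin's embedding theorem \cite{Z}, which P. Dodos and V. Ferenczi \cite{DF} extended to analytic classes. We will use its isometric form, due to O. Kurka \cite[Theorem 1]{Ku2}.
\begin{enumerate}
\item[(K)] \textit{The members of an analytic class of spaces with separable dual embed isometrically into one space with a shrinking monotone basis. If they are all reflexive, then this space can be taken reflexive.}
\end{enumerate}
These results preserve reflexivity, but make no assertion about saturation.
\medskip

\noindent \textbf{(B)} We show that both kinds of structure can be preserved at once. In fact, all saturation properties of the class can be preserved, in the following sense.
\begin{defn}
Let $\ppp$ be a class of Banach spaces. A Banach space is $\ppp$-saturated if each of its infinite-dimensional subspaces has an infinite-dimensional subspace which embeds isomorphically into a member of $\ppp$.
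\end{defn}
If $\aaa\subseteq\us$, then every infinite-dimensional $(\aaa\cup\{\ell_1\})$-saturated space is unconditionally saturated. Thus our first result contains the theorem of \cite{DL}.
\begin{thm}\label{main}
Let $\aaa$ be a non-empty analytic subset of $\us$. Then there is an $(\aaa\cup\{\ell_1\})$-saturated space $Y$, with a monotone Schauder basis, containing an isometric copy of every member of $\aaa$. Moreover, the following hold.
\begin{enumerate}
\item[(i)] If every member of $\aaa$ has separable dual, then $Y$ can be chosen $\aaa$-saturated and its basis shrinking.
\item[(ii)] If every member of $\aaa$ is reflexive, then $Y$ can be chosen $\aaa$-saturated and reflexive.
\end{enumerate}
\end{thm}
The main point is the removal of $\ell_1$. For an arbitrary analytic subset of $\us$, the obvious necessary condition for its removal turns out to be sufficient.
\begin{thm}\label{crit}
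For a non-empty analytic subset $\aaa$ of $\us$ the following are equivalent.
\begin{enumerate}
\item[(i)] Some $\aaa$-saturated space with a Schauder basis contains an isomorphic copy of every member of $\aaa$.
\item[(ii)] Either a member of $\aaa$ contains $\ell_1$, or some space with a Schauder basis and not containing $\ell_1$ contains an isomorphic copy of every member of $\aaa$.
\end{enumerate}
The equivalence remains true if, in both conditions, the bases are required to be monotone and the copies of the members of $\aaa$ to be isometric.
\end{thm}
Condition (ii) holds for classes of spaces with separable dual, by (K), and for classes of spaces with a basis, by \cite[Corollary 20 and Lemma 21]{DL}. We do not attempt an intrinsic description of all classes satisfying it.
\medskip

\noindent \textbf{(C)} Both theorems follow from a result about arbitrary analytic families of subspaces of a given space.
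\begin{thm}\label{gen}
Let $Z$ be a space with a monotone Schauder basis, $\aaa$ a non-empty analytic set of closed subspaces of $Z$, and $E$ a space with a normalized $1$-unconditional basis. Then there is a space $Y$, with a monotone Schauder basis, such that the following hold.
\begin{enumerate}
\item[(i)] Every member of $\aaa$ is isometric to a subspace of $Y$.
\item[(ii)] $Y$ is $(\aaa\cup\{E,\ell_1\})$-saturated. If $Z$ does not contain $\ell_1$, then $Y$ is $(\aaa\cup\{E\})$-saturated.
\item[(iii)] If the bases of $Z$ and $E$ are shrinking, then so is the basis of $Y$. If $Z$ and $E$ are reflexive, then so is $Y$.
\end{enumerate}
\end{thm}
\begin{cor}\label{sb}
Let $\ppp$ be a class of Banach spaces.
\begin{enumerate}
\item[(i)] If a member of $\ppp$ contains a shrinking unconditional basic sequence, then the class of $\ppp$-saturated spaces with separable dual is strongly bounded.
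\item[(ii)] If a member of $\ppp$ contains an unconditional basic sequence with reflexive closed span, then the class of separable reflexive $\ppp$-saturated spaces is strongly bounded.
\end{enumerate}
\end{cor}
Both parts apply to unconditional saturation and to $\ell_p$-saturation for $1<p<\infty$, and part (i) applies to $c_0$-saturation. Strong boundedness results for $\ell_p$-saturated spaces \textit{with a basis} were obtained in \cite[Theorem 91]{AD}. Here no approximation property is assumed. For a single space, Theorem \ref{gen} together with (K) is a form of Zippin's theorem which adds, up to saturation, only one prescribed space $E$.
\medskip

\noindent \textbf{(D)} As in the proof of Zippin's theorem by N. Ghoussoub, B. Maurey and W. Schachermayer \cite{GMS}, we apply the interpolation method of \cite{DFJP} to the convex hull of truncated unit balls. The subspaces of the resulting space are controlled by the method of thin sets \cite{N,AF,AD}. Our task is to construct an ambient space in which this convex hull is thin away from the members of $\aaa$.

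In \S 2 this is done for each $X\in\aaa$, by enlarging the norm only in directions transversal to $X$. The idea of making a set thin by adding functionals whose complexity exceeds the $\ell_1$-index is due to S. A. Argyros and Th. Raikoftsalis \cite{AR}, building on \cite{AT}; they used it to represent reflexive spaces as quotients. In \S 3 the spaces so obtained are joined along a tree. We use the supremum over branches, as in \cite{Ku1}, where the construction is traced to B. Bossard. The proofs are completed in \S 4.

\subsection{General notation and terminology}
Spaces are real, subspaces are closed, and $\nn=\{1,2,\dots\}$. The closed unit ball of $V$ is $B_V$. Containment of $\ell_1$ is meant isomorphically. For unexplained notions see \cite{LT} and \cite{Ke}. Sets of subspaces carry the Effros-Borel structure.

A subset $W$ of a Banach space $U$ \textit{almost absorbs} a subspace $V$ if for every $\ee>0$ there is $\lambda>0$ with $B_V\subseteq\lambda W+\ee B_U$. This is unaffected by replacing $W$ with its closure. If it holds and a bounded operator $A$ on $U$ is an isomorphism on $V$, then $A(W)$ almost absorbs $A(V)$. We also need three standard facts.
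\begin{fact}\label{std}
\begin{enumerate}
\item[(a)] If the quotient map $U\to U/X$ is strictly singular on a subspace $V$, then $V$ is $\{X\}$-saturated. Consequently, a direct sum of two $\ppp$-saturated spaces is $\ppp$-saturated.
\item[(b)] Let $V$ be a normed space and $K\subseteq V^*$ a weak$^*$ compact set with $\|v\|=\sup_{f\in K}|f(v)|$ for all $v$. Then a bounded sequence which tends to zero pointwise on $K$ is weakly null.
\item[(c)] Let $E$ have a normalized $1$-unconditional basis $(e_n)$. A subspace of $(\bigoplus_n V_n)_E$ on which all coordinate projections are strictly singular is $\{E\}$-saturated. If $(e_n)$ is shrinking, then a bounded sequence in this sum is weakly null as soon as it is weakly null in each coordinate.
\end{enumerate}
\end{fact}
For (a) see the proof of \cite[Lemma 6]{DL}. For (b), embed $V$ into $C(K)$ and use dominated convergence. The first part of (c) follows by a gliding hump argument, since a sequence $(u^j)$ with successive finite supports is $1$-equivalent to $(\sum_n\|u^j_n\|e_n)_j$. The second holds because the finitely supported functionals are then dense in the dual.

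\subsection{Trees}
A \textit{tree} $T$ is a set of non-empty finite sequences from a countable set, closed under non-empty initial segments. The length of $t$ is $|t|$, and $s\sqsubseteq t$ means that $s$ is an initial segment of $t$. Our trees are \textit{pruned}: every node has a proper extension. The set $[T]$ of infinite branches has the product topology, and $\sg\in[T]$ is identified with the set of its initial segments $\sg|n$, $n\in\nn$. For $t\in T$ we put
\[ T_t=\{s\in T:t\sqsubseteq s\},\qquad T^t=\{s\in T:s\sqsubset t\}. \]
If the antichains of a set $L\subseteq T$ have bounded size, then $L$ is covered by finitely many branches. Indeed, take an antichain of maximal size in $L$. Every node of $L$ is comparable with one of its members, and the nodes of $L$ extending a given member form a chain.

\section{Embedding subspaces into spaces with a decomposition}

From here until the end of the proof of Theorem \ref{gen}, we fix $Z$ and $\aaa$ as in that theorem. We put $\aaa^+=\aaa\cup\{\ell_1\}$ if $Z$ contains $\ell_1$, and $\aaa^+=\aaa$ otherwise. Let $(z_n)$ be the basis of $Z$, $(z_n^*)$ its coefficient functionals and $(P_n)$ its partial sum projections. Set $P_0=0$ and $Z_n=P_n(Z)$.

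Let $\cG$ be the vector space of finitely supported sequences $y=(y_n)$ with $y_n\in Z_n$. The restriction of $y$ to an interval $I$ of $\nn$ is denoted by $Iy$. Define $i_n:Z\to\cG$ and $J:\cG\to Z$ by
\[ i_nz=(P_1z,\dots,P_nz,0,0,\dots),\qquad Jy=\sum_n z_n^*(y_n)z_n. \]
Thus $Ji_n=P_n$. This section is devoted to the following statement.
\begin{prop}\label{branch}
There are a pruned tree $T$, a map $\sg\mapsto X_\sg$ from $[T]$ onto $\aaa$, and norms $\|\cdot\|_\sg$ on $\cG$, with completions $U_\sg$, such that the following hold.
\begin{enumerate}
\item[(i)] $\|Iy\|_\sg\leq\|y\|_\sg$ for every interval $I$. If $y$ is supported in $[1,n]$, then $\|y\|_\sg$ depends only on $y$ and $\sg|n$.
\item[(ii)] $\|Jy\|\leq\|y\|_\sg$ and $\|i_nz\|_\sg\leq6\|z\|$ for all $y\in\cG$, $z\in Z$ and $n\in\nn$. For $x\in X_\sg$ the limit $j_\sg x=\lim_n i_nx$ exists in $U_\sg$.
\item[(iii)] Every subspace of $U_\sg$ almost absorbed by $\conv\bigcup_n i_n(B_Z)$ is $\aaa^+$-saturated.
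\item[(iv)] If $(z_n)$ is shrinking, then the natural finite-dimensional decomposition of each $U_\sg$ is shrinking, and $\sg\mapsto\|f|_{X_\sg}\|$ is continuous for every $f\in Z^*$.
\end{enumerate}
\end{prop}

\subsection{Approximating the quotient norms}
\begin{lem}\label{param}
There are a pruned tree $T$, a map $\sg\mapsto X_\sg$ from $[T]$ onto $\aaa$, and norms $p_t$ $(t\in T)$ on $Z$ such that, for all $\sg\in[T]$ and $n\in\nn$,
\begin{align}
\max\{2^{-n}\|z\|,\dist(z,X_\sg)\}&\leq p_{\sg|n}(z)\leq\|z\| &&(z\in Z),\label{p1}\\
p_{\sg|(n+1)}(z)&\leq p_{\sg|n}(z) &&(z\in Z),\label{p2}\\
p_{\sg|n}(z)&\leq\dist(z,X_\sg)+2^{-n}\|z\| &&(z\in Z_n).\label{p3}
\end{align}
Moreover, $\sg\mapsto\|f|_{X_\sg}\|$ is continuous for every $f$ in the closed span of $(z_n^*)$.
\end{lem}
\begin{proof}
Let $(u_k)$ be dense in $Z$ and $(f_k)$ dense in the closed span of $(z_n^*)$. The map $X\mapsto(\dist(u_k,X),\|f_k|_X\|)_k$ is injective and Borel. The image of $\aaa$ is analytic, and so is a continuous image of $\nn^\nn$. This gives a surjection $\alpha\mapsto X(\alpha)$ of $\nn^\nn$ onto $\aaa$ for which all these coordinates are continuous. By approximation, $\dist(z,X(\alpha))$ and $\|f|_{X(\alpha)}\|$ are continuous in $\alpha$ for every $z\in Z$ and every $f$ as in the statement.

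As $B_{Z_n}$ is compact, each $\alpha$ belongs to a cylinder of length at least $n$ on which all the functions $\dist(z,X(\cdot))$, $z\in B_{Z_n}$, have oscillation at most $2^{-n}$. Taking the shortest such cylinder for each $\alpha$, we get a countable partition $\mathcal{N}_n$ of $\nn^\nn$, and $\mathcal{N}_{n+1}$ refines $\mathcal{N}_n$. Let $T$ consist of the sequences $t=(N_1,\dots,N_n)$ with $N_i\in\mathcal{N}_i$ and $N_1\supseteq\dots\supseteq N_n$, and put
\[ p_t(z)=\max\Big\{2^{-n}\|z\|,\ \sup_{\alpha\in N_n}\dist(z,X(\alpha))\Big\}. \]
The cylinders along a branch $\sg$ meet in a single point $\alpha(\sg)$, and $\sg\mapsto\alpha(\sg)$ is continuous and onto. With $X_\sg=X(\alpha(\sg))$ all requirements are met.
\end{proof}
For the rest of this section we fix $\sg\in[T]$ and write $X=X_\sg$ and $p_n=p_{\sg|n}$. Let $Q:Z\to Z/X$ be the quotient map.

\subsection{A norm for which the $\ell_1$-ball is thin}
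For $g\in\cG$ put $\Sigma g=\sum_n g_n\in Z$ and
\[ |g|_1=\sum_n p_n(g_n),\qquad \nu_0(g)=\sup_I\, p_{\max I}(\Sigma Ig), \]
where $I$ ranges over the non-empty finite intervals. By (\ref{p1}),
\begin{equation}\label{quot}
\|Q\Sigma g\|\leq\nu_0(g).
\end{equation}
Call a norm $\nu$ on $\cG$ \textit{regular} if $\nu_0\leq\nu\leq|\cdot|_1$ and $\nu(Ig)\leq\nu(g)$ for every $g$ and every interval $I$. By (\ref{p2}), both $\nu_0$ and $|\cdot|_1$ are regular.

We define regular norms $\nu_k$ recursively. Let $k\geq1$ and suppose that $\nu_{k-1}$ is given. A sequence $I_1<\dots<I_d$ of non-empty finite intervals is \textit{$k$-rich} if there are $g^j\in\cG$, supported in $I_j$, with $\nu_{k-1}(g^j)=1$ and
\begin{equation}\label{rich}
\nu_{k-1}\Big(\sum_j a_jg^j\Big)\geq4^{-k}\sum_j|a_j|\quad\text{for all scalars }(a_j).
\end{equation}
The empty sequence is $k$-rich, and so is every initial segment of a $k$-rich sequence. A sequence $I_1<\dots<I_d$ of non-empty finite intervals, $d\geq1$, is \textit{$k$-admissible} if $(I_1,\dots,I_{d-1})$ is $k$-rich. Put
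\[ \mu_k(g)=2^{-k}\sup\Big\{\sum_{j=1}^d\nu_{k-1}(I_jg):(I_j)_{j=1}^d\text{ is $k$-admissible}\Big\} \]
and $\nu_k=\max\{\nu_{k-1},\mu_k\}$. Then
\begin{equation}\label{flat}
\mu_k(g)\leq2^{-k}|g|_1,
\end{equation}
and $\nu_k$ is regular. Hence $\nu_\infty=\sup_k\nu_k$ is regular too.

These norms are \textit{local}: on vectors supported in $[1,n]$ they depend only on $p_1,\dots,p_n$. For $\nu_0$, (\ref{p2}) shows that intervals contained in $[1,n]$ suffice. For $\mu_k$, discard the intervals which miss $[1,n]$ and intersect the last remaining one with $[1,n]$. This preserves both admissibility and the sum. Admissibility inside $[1,n]$ is decided by the values of $\nu_{k-1}$ on vectors supported there, so locality follows by induction.

\begin{lem}\label{small}
Assume that $Z$ does not contain $\ell_1$. Let $(g^i)$ be a block sequence in $\cG$ with $\nu_0(g^i)\leq1$, and let $\ee>0$. Then there is a finitely supported scalar sequence $(a_i)$ with $\sum_i|a_i|=1$ and $\nu_0(\sum_ia_ig^i)<\ee$.
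\end{lem}
\begin{proof}
Bounded lifts of an $\ell_1$-basis form an $\ell_1$-basis, so $Z/X$ does not contain $\ell_1$. By (\ref{quot}), the sequence $(Q\Sigma g^i)$ is bounded. Fix $m>5/\ee$. We can then find successive combinations $h^1,\dots,h^m$ of the $g^i$, each with coefficients of $\ell_1$-norm one, such that $\|Q\Sigma h^j\|\leq1/m$. Let $c_j=\max\supp h^j$. As $\nu_0(h^j)\leq1$, (\ref{p1}) gives $\|\Sigma h^j\|\leq2^{c_j}$.

Let $I$ be a finite interval with maximum $b$, and let $F=\{j:\supp h^j\subseteq I\}$. The numbers $c_j$, $j\in F$, are distinct and at most $b$. By (\ref{p3}),
\[ p_b\Big(\sum_{j\in F}\Sigma h^j\Big)\leq1+2^{-b}\sum_{j\in F}2^{c_j}\leq3. \]
At most two indices $j\notin F$ have $Ih^j\neq0$, and for these $p_b(\Sigma Ih^j)\leq1$. Hence $\nu_0(\frac1m\sum_jh^j)\leq5/m<\ee$.
\end{proof}

\begin{lem}\label{compact}
Assume that $Z$ does not contain $\ell_1$.
\begin{enumerate}
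\item[(i)] For no $k\geq1$ is there an infinite sequence of intervals all of whose finite initial segments are $k$-rich.
\item[(ii)] A $\nu_\infty$-bounded sequence in $\cG$ which is weakly null for $\nu_0$ is weakly null for $\nu_\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Give the algebraic dual of $\cG$ the topology of pointwise convergence. It is metrizable, as $\cG$ has countable dimension. We construct compact symmetric sets $K_0\subseteq K_1\subseteq\cdots$ of $\nu_0$-continuous functionals such that $\nu_k(g)=\sup_{f\in K_k}|f(g)|$, and prove (i) along the way. Let $K_0$ be the dual ball of $\nu_0$, and suppose that $K_{k-1}$ has been constructed.

Assume that (i) fails for $k$. Compactness of finite-dimensional spheres and a diagonal argument give an infinite $\nu_{k-1}$-normalized block sequence satisfying (\ref{rich}). By Lemma \ref{small}, it has successive combinations $h^i$, with coefficients of $\ell_1$-norm one, such that $\nu_0(h^i)\to0$. Then $(h^i)$ tends to zero pointwise on $K_{k-1}$, so it is weakly null for $\nu_{k-1}$ by Fact \ref{std}(b). But for this norm it is equivalent to the basis of $\ell_1$. This contradiction proves (i) for $k$.

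Let $L_k$ be the set of functionals
\[ g\mapsto2^{-k}\sum_{j=1}^df_j(I_jg), \]
where $f_j\in K_{k-1}$ and $(I_j)_{j=1}^d$ is $k$-admissible. The set $K_k=K_{k-1}\cup\overline{L_k}$ is compact and symmetric, and it norms $\nu_k$. We must check that the limit $f$ of a convergent sequence $(f^i)$ in $L_k$ is $\nu_0$-continuous.

Let $f^i_j$ and $I^i_j$ be the data defining $f^i$, continued by zero functionals and empty intervals. Passing to a subsequence, we may assume that, for every $j$, $f^i_j\to f_j\in K_{k-1}$ and $I^i_j$ converges pointwise to an interval $I_j$. If $I_j$ is finite and non-empty, then $I^i_j=I_j$ for large $i$. If this were so for every $j$, all initial segments of $(I_j)$ would be $k$-rich, contrary to (i). So some $I_d$ is empty or infinite. In either case, given $n$, all the intervals $I^i_j$ with $j>d$ miss $[1,n]$ once $i$ is large. Therefore
\[ f(g)=2^{-k}\sum_{j=1}^df_j(I_jg)\qquad(g\in\cG), \]
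which is $\nu_0$-continuous. This completes the construction and the proof of (i).

By (\ref{flat}), every $f\in K_k\setminus K_{k-1}$ satisfies $|f(g)|\leq2^{-k}|g|_1$. Thus a sequence in $K=\bigcup_kK_k$ either has a subsequence in one $K_k$, or tends to zero. So $K$ is compact. It norms $\nu_\infty$ and consists of $\nu_0$-continuous functionals, and (ii) follows from Fact \ref{std}(b).
\end{proof}

Put $C=\{g\in\cG:|g|_1\leq1\}$.
\begin{lem}\label{thin}
Assume that $Z$ does not contain $\ell_1$. Then $C$ almost absorbs no infinite-dimensional subspace of the completion $S$ of $(\cG,\nu_\infty)$.
\end{lem}
\begin{proof}
Suppose that $V$ is infinite-dimensional and $B_V\subseteq\lambda C+\frac14B_S$. Choose $k\geq1$ with $2^{-k}\lambda\leq1/4$. All $\nu_l$ and $\mu_l$ are dominated by $\nu_\infty$, so they extend to $S$, where
\[ \nu_\infty=\max\Big\{\nu_{k-1},\ \sup_{l\geq k}\mu_l\Big\}. \]
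By (\ref{flat}), $\mu_l\leq1/2$ on $B_V$ for all $l\geq k$. Hence $\nu_\infty=\nu_{k-1}$ on $V$.

Let $\eta=2^{-k-3}$. The space $V$ contains unit vectors vanishing on any prescribed finite set of coordinates. Truncating and normalizing such vectors, we find $v^j\in V$, finite intervals $I_1<I_2<\cdots$, and $g^j$ supported in $I_j$, such that $\nu_{k-1}(g^j)=1$ and $\nu_\infty(g^j-v^j)\leq\eta$.

By Lemma \ref{compact}(i), there is a least $d$ for which $(I_1,\dots,I_d)$ is not $k$-rich. So some $g=\sum_{j\leq d}a_jg^j$ with $\sum_j|a_j|=1$ has $\nu_{k-1}(g)<4^{-k}$. By minimality, $(I_1,\dots,I_d)$ is $k$-admissible, and so $\mu_k(g)\geq2^{-k}$. For $v=\sum_{j\leq d}a_jv^j$ we get
\[ 2^{-k}-\eta\leq\nu_\infty(v)=\nu_{k-1}(v)<4^{-k}+\eta, \]
which contradicts the choice of $\eta$.
\end{proof}

\subsection{Proof of Proposition \ref{branch}}
Let $\nu=|\cdot|_1$ if $Z$ contains $\ell_1$, and $\nu=\nu_\infty$ otherwise. In both cases $\nu$ is regular and local. Let $S$ be the completion of $(\cG,\nu)$.

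For $z\in Z_n$, the vector $i_nz$ is supported in $[1,n]$ and its $n$th coordinate is $z$. Hence every $y\in\cG$ has a unique representation $y=\sum_ni_ng_n$ with $g\in\cG$. We write $g=Dy$. If $y$ is supported in $[1,n]$, then so is $Dy$. We have
\begin{equation}\label{coord}
Jy=\Sigma g,\qquad y_n=P_n\sum_{k\geq n}g_k=P_nJy-\sum_{k<n}g_k.
\end{equation}
In particular,
\begin{equation}\label{one}
p_n(y_n)\leq\|Jy\|+\nu_0(Dy).
\end{equation}
Define
\[ |y|=\max\{\|Jy\|,\nu(Dy)\},\qquad\|y\|_\sg=\sup_I|Iy|, \]
where $I$ ranges over all intervals. For $I=[1,n]$ we have $JIy=P_nJy$ and $DIy=(g_1,\dots,g_{n-1},y_n,0,\dots)$. So $|Iy|\leq3|y|$, by (\ref{one}) and regularity. Consequently,
\begin{equation}\label{equiv}
|y|\leq\|y\|_\sg\leq6|y|.
\end{equation}
Thus $J$ and $D$ extend to bounded operators from $U_\sg$ into $Z$ and $S$, and (\ref{equiv}) holds on $U_\sg$. Part (i) follows from the definition and the locality of $\nu$.
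\medskip

\noindent\textit{Part} (ii). The only possibly non-zero coordinate of $Di_nz$ is the $n$th, which equals $P_nz$. So
\begin{equation}\label{atom}
|Di_nz|_1=p_n(P_nz)\leq\|z\|.
\end{equation}
With (\ref{equiv}), this gives the two estimates. If $x\in X$, then by (\ref{p3}),
\[ p_n(P_nx)\leq\|x-P_nx\|+2^{-n}\|x\|\longrightarrow0. \]
Hence $Di_nx\to0$, while $Ji_nx\to x$. By (\ref{equiv}), the limit $j_\sg x$ exists, and $Jj_\sg x=x$, $Dj_\sg x=0$. In particular, $j_\sg$ is an isomorphic embedding.
\medskip

\noindent\textit{Part} (iii). For $y\in U_\sg$ and $x\in X$ we have $|y-j_\sg x|=\max\{\|Jy-x\|,\nu(Dy)\}$. By (\ref{quot}) and (\ref{coord}), $\dist(Jy,X)\leq\nu(Dy)$. Therefore
\begin{equation}\label{ker}
\dist(y,j_\sg X)\leq6\nu(Dy).
\end{equation}
Let $V$ be an infinite-dimensional subspace almost absorbed by $\conv\bigcup_ni_n(B_Z)$. Since almost absorption passes to subspaces, it suffices to find one infinite-dimensional subspace of $V$ which embeds into a member of $\aaa^+$.

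If $D$ is strictly singular on $V$, then (\ref{ker}) and Fact \ref{std}(a) give such a subspace embedding into $X$. Otherwise $D$ is an isomorphism on an infinite-dimensional subspace $V'$ of $V$. By (\ref{atom}), $C$ almost absorbs $D(V')$. Lemma \ref{thin} then shows that $Z$ contains $\ell_1$. In that case $\ell_1\in\aaa^+$ and $S$ is an $\ell_1$-sum of finite-dimensional spaces, so Fact \ref{std}(c) applies to $D(V')$.
\medskip

\noindent\textit{Part} (iv). Suppose that $(z_n)$ is shrinking. The continuity assertion is contained in Lemma \ref{param}. Also, $Z$ does not contain $\ell_1$, so $\nu=\nu_\infty$.

For $y\in\cG$ put $M(y)=\|Jy\|+\max_np_n(y_n)$, $g=Dy$ and $h_n=\sum_{k<n}g_k$. By (\ref{coord}), $p_n(h_n)\leq M(y)$. By (\ref{p1}) and (\ref{p3}), $p_b\leq3p_{b+1}$ on $Z_b$. So for $I=[a,b]$,
\[ p_b(\Sigma Ig)=p_b(h_{b+1}-h_a)\leq3p_{b+1}(h_{b+1})+p_a(h_a)\leq4M(y). \]
That is, $\nu_0(Dy)\leq4M(y)$.

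Let $(y^i)$ be a bounded block sequence in $U_\sg$. Then $(Jy^i)$ is bounded and coordinatewise null in $Z$, hence weakly null. By (\ref{one}), $(y^i)$ is also a bounded block sequence in the $c_0$-sum of the spaces $(Z_n,p_n)$, hence weakly null there. Thus it is weakly null for the norm $M$, and so $(Dy^i)$ is weakly null for $\nu_0$. By Lemma \ref{compact}(ii), $(Dy^i)$ is weakly null in $S$. Now (\ref{equiv}) shows that $(y^i)$ is weakly null in $U_\sg$. Hence the decomposition is shrinking. \qed

\section{The tree space and its almost absorbed subspaces}

\subsection{Definitions and statements}
Let $T$, $X_\sg$ and $U_\sg$ be given by Proposition \ref{branch}. Let $U$ be the completion of the space of finitely supported families $y=(y_t)_{t\in T}$, $y_t\in Z_{|t|}$, under the norm
\[ \|y\|_U=\sup_{\sg\in[T]}\|(y_{\sg|n})_n\|_\sg. \]
By Proposition \ref{branch}(i), the supremum is finite, and the restriction $\pi_A$ to a set $A\subseteq T$ has norm at most one whenever $A$ meets every branch in an interval. This applies to branches and to the sets $T_t$ and $T^t$. The same property identifies $\pi_\sg(U)$ isometrically with $U_\sg$. Indeed, on any other branch a vector supported on $\sg$ reduces to one of its initial parts, where the two branch norms agree.

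Enumerate $T$ as $(t_m)$ so that every node comes after its predecessors. Let $\Pi_m$ be the restriction to $\{t_1,\dots,t_m\}$, with $\Pi_0=0$. These are contractive finite rank projections converging pointwise to the identity.

For $t\in T$ and $z\in Z$, let $i_tz\in U$ have value $P_{|s|}z$ at each $s\sqsubseteq t$ and vanish elsewhere. Put
\[ \Phi=\{i_tx:\sg\in[T],\ t\in\sg,\ x\in B_{X_\sg}\},\qquad W=\overline{\conv}\,\Phi. \]
The set $W$ is symmetric, and for all $\sg$ and $m$ we have
\begin{equation}\label{W}
j_\sg(B_{X_\sg})\subseteq W\subseteq6B_U,\qquad\Pi_m(W)\subseteq W,\qquad\pi_\sg(W)\subseteq\overline{\conv}\bigcup_ni_n(B_Z).
\end{equation}
We prove two results about the pair $(U,W)$.
\begin{thm}\label{absorb}
Every subspace of $U$ which is almost absorbed by $W$ is $\aaa^+$-saturated.
\end{thm}
\begin{prop}\label{weak}
If $(z_n)$ is shrinking, then every bounded coordinatewise null sequence in $U$ is weakly null. If $Z$ is reflexive, then $W$ is weakly compact.
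\end{prop}

\subsection{Reduction to a branch}
The next lemma is the counterpart for $U$ of the thinness results for $\ell_2$ Baire sums in \cite{AD}. Compare also the proof of \cite[Proposition 14]{DL}.
\begin{lem}\label{sing}
Let $V$ be an infinite-dimensional subspace of $U$ almost absorbed by $W$. Then for some $\sg\in[T]$ the operator $\pi_\sg$ is not strictly singular on $V$.
\end{lem}
\begin{proof}
For $v\in U$ and $\ee>0$ put $L(v,\ee)=\{t\in T:\|\pi_{T_t}v\|\geq\ee\}$. If $A$ is a finite antichain, then $\sum_{t\in A}\|\pi_{T_t}w\|\leq6$ for $w\in\Phi$, and hence for $w\in W$. Choose $\lambda$ with $B_V\subseteq\lambda W+\frac\ee2B_U$ and set $N(\ee)=12\lambda/\ee$. We obtain the following.
\begin{enumerate}
\item[(a)] For $v\in B_V$, every antichain in $L(v,\ee)$ has at most $N(\ee)$ elements.
\end{enumerate}
Suppose that every $\pi_\sg$ is strictly singular on $V$. Fix an integer $k>\max\{1,N(1/4)\}$, put $\delta=1/(4k)$, and write $O(v)=\{\tau\in[T]:\|\pi_\tau v\|>\delta\}$. We prove the following by induction on $r\geq0$.
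\begin{enumerate}
\item[(b)] For every finite $F\subseteq[T]$ there are unit vectors $v_1,\dots,v_r\in V$ such that the sets $O(v_i)$ are pairwise disjoint and $\|\pi_\sg v_i\|<\delta$ for all $i\leq r$ and $\sg\in F$.
\end{enumerate}
The case $r=0$ is vacuous. Assume (b) for $r$, and let $F$ be given. Finite sums of strictly singular operators are strictly singular. Hence there is a coordinatewise null sequence $(u_n)$ of unit vectors in $V$ with $\pi_\sg u_n\to0$ for $\sg\in F$. Passing to a subsequence, we may assume that the sets $L(u_n,\delta/2)$ converge pointwise to a set $L\subseteq T$. By (a), the antichains of $L$ have bounded size, so $L$ is covered by a finite set $F'$ of branches. Apply the inductive hypothesis to $F\cup F'$ to get $v_1,\dots,v_r$.

Fix $i\leq r$. Choose $0<\eta<\delta/2$ with $\|\pi_\sg v_i\|<\delta-2\eta$ for all $\sg\in F'$, and a finitely supported $v'$ with $\|v_i-v'\|<\eta$. Let $\tau\in O(v_i)$. Then $\|\pi_\tau v'\|>\delta-\eta$, so there is a last node $t$ of $\tau$ in the support of $v'$. If $t$ belonged to some $\sg\in F'$, then $\pi_\tau v'$ would be an initial part of $\pi_\sg v'$, whose norm is less than $\delta-\eta$. Hence $t\notin L$.

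It follows that there is a finite set $G\subseteq T\setminus L$ which meets every branch in $\bigcup_{i\leq r}O(v_i)$. If $n$ is large, then for every $t\in G$ and every branch $\tau$ through $t$,
\[ \|\pi_\tau u_n\|\leq\|\pi_{T^t}u_n\|+\|\pi_{T_t}u_n\|<\delta/2+\delta/2. \]
So we may take $v_{r+1}=u_n$ with $n$ large. This proves (b).

Take $v_1,\dots,v_k$ as in (b) and put $v=v_1+\dots+v_k$. As the sets $O(v_i)$ are disjoint, $\|v\|\leq1+k\delta\leq2$. Choose branches $\tau_i$ with $\|\pi_{\tau_i}v_i\|>1-\delta$. Then $\tau_i\in O(v_i)$, so these branches are distinct and $\|\pi_{\tau_j}v_i\|\leq\delta$ for $j\neq i$.

Let $s_i$ be the first node of $\tau_i$ lying on no other $\tau_j$. The nodes $s_1,\dots,s_k$ form an antichain. The set $T^{s_i}$ is an initial part of some $\tau_j$ with $j\neq i$, so $\|\pi_{T^{s_i}}v_i\|\leq\delta$. Therefore
\[ \|\pi_{T_{s_i}}v\|\geq\|\pi_{T_{s_i}}\pi_{\tau_i}v\|\geq(1-2\delta)-(k-1)\delta\geq1/2. \]
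Thus $L(v/2,1/4)$ contains an antichain of size $k$, contrary to (a).
\end{proof}

\subsection{Proofs of Theorem \ref{absorb} and of Proposition \ref{weak}}
\begin{proof}[Proof of Theorem \ref{absorb}]
Let $V$ be an infinite-dimensional subspace of the given subspace. By Lemma \ref{sing}, some $\pi_\sg$ is an isomorphism on an infinite-dimensional subspace $V'$ of $V$. By (\ref{W}), $\pi_\sg(V')$ is almost absorbed by $\conv\bigcup_ni_n(B_Z)$ in $U_\sg$. The conclusion follows from Proposition \ref{branch}(iii).
\end{proof}
\begin{proof}[Proof of Proposition \ref{weak}]
We adapt the arguments of \cite[\S 3]{Ku1}. The functionals in $B_{U^*}$ whose support is a chain form a weak$^*$ compact set which norms $U$. Each of them factors through some $\pi_\sg$. So the first assertion follows from Proposition \ref{branch}(iv) and Fact \ref{std}(b).

Let $Z$ be reflexive; its basis is then shrinking. By the first assertion and the theorems of Eberlein--\v{S}mulian and Krein, it suffices to show that every sequence in $\Phi$ has a subsequence converging coordinatewise to an element of $U$.

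Consider a sequence $(i_{s_k}x_k)$, where $s_k\in\sg_k$ and $x_k\in B_{X_{\sg_k}}$. We may assume that $(x_k)$ converges weakly to some $x\in Z$, and that the sets $\{s:s\sqsubseteq s_k\}$ converge pointwise. Their limit is a chain closed under predecessors. If it is finite, then our sequence converges coordinatewise to $0$ or to some $i_tx$. Otherwise the chain is a branch $\sg$, and $\sg_k\to\sg$. For $f\in Z^*$ vanishing on $X_\sg$, Proposition \ref{branch}(iv) gives
\[ |f(x)|\leq\lim_k\|f|_{X_{\sg_k}}\|=0. \]
Hence $x\in X_\sg$, and the coordinatewise limit is $j_\sg x\in U$.
\end{proof}

\section{The main results}

\subsection{Proof of Theorem \ref{gen}}
Let $(e_n)$ be the basis of $E$. Following \cite{DFJP}, let $\|\cdot\|_n$ be the Minkowski functional of $2^nW+2^{-n}B_U$, an equivalent norm on $U$. Let $\Delta$ be the space of those $y\in U$ for which $\sum_n\|y\|_ne_n$ converges, with the norm
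\[ \|y\|_\Delta=\Big\|\sum_n\|y\|_ne_n\Big\|_E. \]
It is the diagonal of $(\bigoplus_n(U,\|\cdot\|_n))_E$, hence a Banach space, and its inclusion into $U$ is bounded. For $w\in W$ we have $\|w\|_n\leq2^{-n}$. So, by (\ref{W}),
\begin{equation}\label{lift}
\|j_\sg x\|_\Delta\leq\|x\|\qquad(\sg\in[T],\ x\in X_\sg).
\end{equation}
Again by (\ref{W}), each $\Pi_m$ is contractive for every $\|\cdot\|_n$, and so on $\Delta$. For $y\in\Delta$, the numbers $\|y-\Pi_my\|_n$ are at most $2\|y\|_n$ and tend to zero as $m\to\infty$. Hence $\Pi_my\to y$ in $\Delta$. Thus the spaces $F_m=(\Pi_m-\Pi_{m-1})(\Delta)$, some of which may be zero, form a monotone finite-dimensional decomposition of $\Delta$.

We claim that $\Delta$ is $(\aaa^+\cup\{E\})$-saturated. Let $V$ be an infinite-dimensional subspace of $\Delta$.
\medskip

\noindent\textsc{Case 1.} \textit{The inclusion of $V$ into $U$ is strictly singular.} Then $V$ is $\{E\}$-saturated by Fact \ref{std}(c).
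\medskip

\noindent\textsc{Case 2.} \textit{The inclusion is an isomorphism on an infinite-dimensional subspace $V'$ of $V$.} There is $c>0$ such that $\|v\|_n\leq\|v\|_\Delta<c$ for all $n$ and all $v\in V'\cap B_U$. So $V'\cap B_U\subseteq c2^nW+c2^{-n}B_U$ for every $n$. By Theorem \ref{absorb}, $V'$ is $\aaa^+$-saturated. This proves the claim.
\medskip

Suppose that $(z_n)$ and $(e_n)$ are shrinking. By Proposition \ref{weak} and Fact \ref{std}(c), bounded coordinatewise null sequences in $\Delta$ are weakly null. So $(F_m)$ is shrinking.

Suppose that $Z$ and $E$ are reflexive. The set $W$ is weakly compact, and $B_\Delta\subseteq2^{n+1}W+2^{1-n}B_U$ for every $n$. By Grothendieck's criterion, $B_\Delta$ is relatively weakly compact in $U$. So a sequence in $B_\Delta$ has a subsequence converging weakly in $U$ to some $y$. By weak lower semicontinuity, $\|\sum_{n\leq m}\|y\|_ne_n\|\leq1$ for every $m$. As $(e_n)$ is boundedly complete, $y\in\Delta$. By Fact \ref{std}(c), the subsequence converges weakly in $\Delta$. Hence $\Delta$ is reflexive.
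\medskip

It remains to obtain a monotone basis and isometric embeddings. We use the following known fact (see \cite{P} or \cite[Corollary 4.12]{JRZ}). There is an absolute constant $\kappa$ such that, for every finite-dimensional space $F$, there is a non-zero finite-dimensional space $H$ for which $F\oplus_\infty H$ has a basis with constant at most $\kappa$.

Define $\varphi_m(y)=z^*_{|t_m|}(y_{t_m})$ for $y\in\Delta$. Apply the fact to $F_m\cap\ker\varphi_m$ to get a space $H_m$, and put
\[ Y=\Delta\oplus_\infty\Big(\bigoplus_mH_m\Big)_E. \]
By Fact \ref{std}(a) and (c), $Y$ is $(\aaa^+\cup\{E\})$-saturated. This is part (ii) of the theorem.

If $\varphi_m$ vanishes on $F_m$, then it vanishes on $\Delta$, and we already have a basis of $F_m\oplus_\infty H_m$. Otherwise choose a unit vector of $F_m$ at which $\varphi_m|_{F_m}$ attains its norm, and place it before the chosen basis of $(F_m\cap\ker\varphi_m)\oplus_\infty H_m$. The projection onto this first vector has norm one, so the resulting basis of $F_m\oplus_\infty H_m$ has constant at most $1+2\kappa$. Concatenating these bases gives a Schauder basis of $Y$. Part (iii) follows from the properties of $\Delta$ established above and the corresponding properties of $E$-sums of finite-dimensional spaces.

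Let $(\Gamma_l)$ be the partial sum projections of this basis and $\beta=\sup_l\|\Gamma_l\|$. Extend $\varphi_m$ and $J\pi_\sg$ from $\Delta$ to $Y$ by zero on the second summand. Then
\[ J\pi_\sg y=\sum_{\{m:\,t_m\in\sg\}}\varphi_m(y)z_{|t_m|}, \]
and $\rho(y)=\sup_\sg\|J\pi_\sg y\|$ is a continuous seminorm on $Y$ by Proposition \ref{branch}(ii).

If the $l$th basis vector lies in $F_r\oplus H_r$, then $\varphi_m\Gamma_l=\varphi_m$ for $m\leq r$ and $\varphi_m\Gamma_l=0$ for $m>r$. So $J\pi_\sg\Gamma_l=P_nJ\pi_\sg$, where $n$ is the number of nodes of $\sg$ among $t_1,\dots,t_r$. As $(z_n)$ is monotone, $\rho(\Gamma_ly)\leq\rho(y)$. Hence the basis of $Y$ is monotone for the equivalent norm
\[ \|y\|'=\max\Big\{\rho(y),\ \beta^{-1}\sup_l\|\Gamma_ly\|\Big\}. \]
Finally, let $x\in X_\sg$. The vector $J\pi_\tau j_\sg x$ equals $x$ if $\tau=\sg$, and equals some $P_nx$, $n\geq0$, otherwise. So $\rho(j_\sg x)=\|x\|$. Together with (\ref{lift}), this gives $\|j_\sg x\|'=\|x\|$. Thus $(Y,\|\cdot\|')$ satisfies part (i) as well. \qed

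\subsection{Proofs of the remaining statements}
Isomorphism and isometry are analytic relations on $\sbs$ (see \cite{Bos}; they are expressed by the existence of equivalent, respectively $1$-equivalent, dense sequences). So, if $\aaa\subseteq\sbs$ is analytic and $Z$ is separable, the subspaces of $Z$ isometric to a member of $\aaa$ form an analytic set. The same holds for isomorphic copies. Below, Theorem \ref{gen} is applied to these sets of copies. Unconditional basic sequences are renormed to be normalized and $1$-unconditional.

\begin{proof}[Proof of Theorem \ref{main}]
For the first assertion take $Z=C[0,1]$, which has a monotone basis, and $E=\ell_1$. For (i) and (ii), let $Z$ be given by (K). Since $\aaa\subseteq\us$, we may take for $E$ the closed span of an unconditional basic sequence in a member of $\aaa$. Then every $(\aaa\cup\{E\})$-saturated space is $\aaa$-saturated. Neither $Z$ nor $E$ contains $\ell_1$, so the basis of $E$ is shrinking by James' theorem \cite[Theorem 1.c.9]{LT}. In case (ii), both $Z$ and $E$ are reflexive. Theorem \ref{gen}, applied to the isometric copies, gives all the assertions.
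\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Every infinite-dimensional subspace of $\ell_1$ contains $\ell_1$. So if no member of $\aaa$ contains $\ell_1$, then no $\aaa$-saturated space does. Thus (i) implies (ii).

Conversely, if a member of $\aaa$ contains $\ell_1$, then the space given by the first assertion of Theorem \ref{main} is $\aaa$-saturated. Otherwise let $Z$ be the space given by (ii), renormed so that its basis is monotone. Choose $E$ inside a member of $\aaa$ as above, and apply Theorem \ref{gen} to the isomorphic copies of members of $\aaa$ in $Z$. For the isometric version no renorming of $Z$ is needed, and we use the isometric copies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sb}]
Let $\aaa$ be a non-empty analytic subset of the class in question. Apply Theorem \ref{gen} with $Z$ given by (K) and with $E$ the closed span of the sequence in the hypothesis. The resulting space has separable dual in case (i) and is reflexive in case (ii). It is $(\aaa\cup\{E\})$-saturated. Since $E$ and all members of $\aaa$ are $\ppp$-saturated, it is $\ppp$-saturated too.
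\end{proof}

\begin{thebibliography}{DFJP}

\bibitem[AD]{AD} S. A. Argyros and P. Dodos, \textit{Genericity and amalgamation of classes of Banach spaces}, Adv. Math. 209 (2007), 666--748.

\bibitem[AF]{AF} S. A. Argyros and V. Felouzis, \textit{Interpolating hereditarily indecomposable Banach spaces}, J. Amer. Math. Soc. 13 (2000), 243--294.

\bibitem[AR]{AR} S. A. Argyros and Th. Raikoftsalis, \textit{The cofinal property of the reflexive indecomposable Banach spaces}, Ann. Inst. Fourier 62 (2012), 1--45.

\bibitem[AT]{AT} S. A. Argyros and A. Tolias, \textit{Methods in the theory of hereditarily indecomposable Banach spaces}, Mem. Amer. Math. Soc. 170 (2004), no. 806.

\bibitem[Bos]{Bos} B. Bossard, \textit{A coding of separable Banach spaces. Analytic and coanalytic families of Banach spaces}, Fund. Math. 172 (2002), 117--152.

\bibitem[BP]{BP} J. Bourgain and G. Pisier, \textit{A construction of $\mathcal{L}_\infty$-spaces and related Banach spaces}, Bol. Soc. Brasil. Mat. 14 (1983), 109--123.

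\bibitem[DFJP]{DFJP} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe{\l}czy\'{n}ski, \textit{Factoring weakly compact operators}, J. Funct. Anal. 17 (1974), 311--327.

\bibitem[D]{D} P. Dodos, \textit{On classes of Banach spaces admitting ``small'' universal spaces}, Trans. Amer. Math. Soc. 361 (2009), 6407--6428.

\bibitem[DF]{DF} P. Dodos and V. Ferenczi, \textit{Some strongly bounded classes of Banach spaces}, Fund. Math. 193 (2007), 171--179.

\bibitem[DL]{DL} P. Dodos and J. Lopez-Abad, \textit{On unconditionally saturated Banach spaces}, Studia Math. 188 (2008), 175--191; arXiv:0805.2046.

\bibitem[GMS]{GMS} N. Ghoussoub, B. Maurey and W. Schachermayer, \textit{Slicings, selections and their applications}, Canad. J. Math. 44 (1992), 483--504.

\bibitem[JRZ]{JRZ} W. B. Johnson, H. P. Rosenthal and M. Zippin, \textit{On bases, finite dimensional decompositions and weaker structures in Banach spaces}, Israel J. Math. 9 (1971), 488--506.

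\bibitem[Ke]{Ke} A. S. Kechris, \textit{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[Ku1]{Ku1} O. Kurka, \textit{Amalgamations of classes of Banach spaces with a monotone basis}, Studia Math. 234 (2016), 121--148; arXiv:1504.06862.

\bibitem[Ku2]{Ku2} O. Kurka, \textit{Zippin's embedding theorem and amalgamations of classes of Banach spaces}, Proc. Amer. Math. Soc. 144 (2016), 4273--4277; arXiv:1507.03899.

\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \textit{Classical Banach Spaces I}, Springer, 1977.

\bibitem[N]{N} R. D. Neidinger, \textit{Factoring operators through hereditarily-$\ell^p$ spaces}, Lecture Notes in Math. 1166, Springer, 1985, 116--128.

\bibitem[P]{P} A. Pe{\l}czy\'{n}ski, \textit{Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis}, Studia Math. 40 (1971), 239--243.

\bibitem[Z]{Z} M. Zippin, \textit{Banach spaces with separable duals}, Trans. Amer. Math. Soc. 310 (1988), 371--379.

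\end{thebibliography}

\end{document}
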